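\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\Qb{\overline{\mathbb{Q}}}
\def\fP{\mathfrak{P}}
\def\cO{\mathcal{O}}
\def\bfu{\mathbf{u}}
\def\bfw{\mathbf{w}}
\def\bff{\mathbf{f}}
\def\bfh{\mathbf{h}}
\def\bfm{\mathbf{m}}
\def\bfn{\mathbf{n}}
\def\bfa{\mathbf{a}}
\def\bfb{\mathbf{b}}

\begin{document}

\title[Linearization and integrability]{Linearization and integrability of nonlinear perturbations of Fuchsian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial perturbation of a first order Fuchsian equation is linearizable in a region containing two singularities only if infinitely many obstructions vanish. These conditions are solved here in every degree. Suppose that $1$ and the two exponents are rationally independent, that the equation is nonresonant over one of the singular points, and that the exponent there avoids a finite set of algebraic numbers. Then the equation is linearizable exactly when a substitution $z=r(x)u^k$ separates the variables. This is deduced from a local-to-global theorem for rational equations with any number of singularities: under similar hypotheses, with a transcendental exponent, solvable monodromy along a single solution implies that there is a Liouvillian first integral. The proof is arithmetic and uses $G$-functions. For polynomial systems of any dimension with algebraically independent exponents, formal linearizations are shown to converge without any Diophantine condition.
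\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting.}
The basic equation of this paper is
\begin{equation}\label{main}
\frac{du}{dx}=M(x)u+\frac{f(x,u)}{x^2-1},\qquad M(x)=\frac{a}{x-1}+\frac{b}{x+1},
\end{equation}
where $u\in\CC$ and $f$ is a polynomial divisible by $u^2$. Fix a bounded simply connected domain $D$ containing $\pm1$. The equation is \emph{formally linearizable} if a series
\begin{equation}\label{serh}
u=w+\sum_{m\geq2}h_m(x)w^m,
\end{equation}
with coefficients holomorphic on $D$, transforms it into $w'=Mw$. It is \emph{analytically linearizable} if this series converges for $x\in D$ and small $w$. The same terms are used for systems
\begin{equation}\label{system}
\frac{d\bfu}{dx}=\Big(\frac{A}{x-1}+\frac{B}{x+1}\Big)\bfu+\frac{\bff(x,\bfu)}{x^2-1}\qquad(\bfu\in\CC^d),
\end{equation}
where $A,B$ are constant matrices and $\bff$ is a polynomial vanishing to second order at $\bfu=0$.

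\subsection{Motivation.}
A generic equation (\ref{main}) has one linearization near $x=1$ and another near $x=-1$. Asking that the two agree gives one condition for each power of $w$. This raises three questions. Which equations satisfy all the conditions? When they do, does (\ref{serh}) converge? And is the equation then integrable globally, or only for small $u$?

The first question is of the same kind as Poincar\'e's center problem. By Hilbert's basis theorem, finitely many conditions suffice in each degree. This tells neither how many are needed nor what their solutions are.

\subsection{Earlier results.}\label{prior}
Under Diophantine and nonresonance hypotheses, Costin \cite{C1} proved that (\ref{system}) becomes formally linearizable when a unique formal series $\boldsymbol{\phi}(\bfu)$ is subtracted from $\bff$. The coefficients of $\boldsymbol{\phi}$ are therefore the obstructions to linearization. In \cite{C2}, the starting point of the present work, convergence was established for simultaneously diagonalizable $A,B$ whose eigenvalues have positive real parts.

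The link with integrability goes back to Costin and Kruskal \cite{CK}: for generic exponents, a nonlinearizable equation (\ref{main}) has densely branched solutions and no continuous single-valued first integral. The higher variational equations along a solution also give necessary conditions for integrability \cite{MRS,ALMP}.

Sufficient conditions were found by Camacho, Lins Neto and Sad \cite{CLS}, Cerveau and Sad \cite{CS}, and Camacho and Sc\'ardua \cite{CSc}. Their arguments use abelian or solvable holonomy along all the components of a desingularized invariant curve in the projective plane. A closed form is built near the curve, and it extends to the plane because the curve is ample. This method does not apply to the line $u=0$ of (\ref{main}). The degrees of the $h_m$ grow linearly with $m$, so (\ref{serh}) lives along a curve of negative self-intersection. Formal functions along such a curve need not be algebraic, and indeed the main result below fails for $a=b$ (\S\ref{example}).

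\section{Main Results.}

\subsection{Polynomial equations with two singularities.}

\subsubsection{Assumptions.}\label{ass1}
Let $n\geq2$ be the degree of $f$ in $u$. Let
$$v_0(u)=au+\tfrac12 f(1,u)$$
be the residue at $x=1$ of the right side of (\ref{main}).

(a) The numbers $1,a,b$ are linearly independent over $\QQ$.

(b) The polynomial $v_0$ has degree $n$, and at none of its zeros is $v_0'$ a positive rational number.

Both assumptions hold outside a countable union of hypersurfaces. The roles of $x=1$ and $x=-1$ can be exchanged.

\subsubsection{Classification of the linearizable equations.}
Continuing small solutions along loops in the $x$-plane gives a group $\Gamma$ of germs of biholomorphisms of $(\CC,0)$, called the \emph{monodromy group} along $u=0$.

\begin{Theorem}\label{ThPol}
For every $n$ and $N$ there is a finite set $\mathcal{E}_{n,N}$ of algebraic numbers with the following property. Let (\ref{main}) satisfy (a) and (b), with $\deg_xf\leq N$ and $a\notin\mathcal{E}_{n,N}$. Then the following are equivalent:

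(i) the equation is formally linearizable;

(ii) it is analytically linearizable;

(iii) there are an integer $k\geq1$ and polynomials $r\neq0$ and $g$, with $g(0)=1$, such that the equation is
\begin{equation}\label{sep}
\frac{du}{dx}=Mu+\Big(M+\frac{r'}{kr}\Big)\,u\,\big[g(r(x)u^k)-1\big].
\end{equation}

Moreover, the equation has a Liouvillian first integral if and only if $\Gamma$ is solvable. The equivalence of (i) and (ii) also holds for $a\in\mathcal{E}_{n,N}$.
\end{Theorem}

In the variable $z=r(x)u^k$, equation (\ref{sep}) reads
$$\frac{dz}{dx}=\Big(kM+\frac{r'}{r}\Big)\,z\,g(z).$$
Thus the obstructions all vanish only when the variables separate. No Diophantine condition is imposed: $a$ and $b$ may be Liouville numbers.

\subsection{A local-to-global theorem.}

\subsubsection{Assumptions.}\label{ass2}
Consider any rational equation which has the solution $u=0$:
\begin{equation}\label{rat}
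\frac{du}{dx}=\Phi(x,u)=M(x)u+\sum_{i\geq2}\Phi_i(x)u^i,\qquad\Phi\in\CC(x,u).
\end{equation}

(a$'$) The linear part is Fuchsian,
$$M(x)=\frac ax+\sum_{i=1}^s\frac{b_i}{x-x_i}\qquad(x_i\text{ distinct and nonzero}),$$
and $1$, $a$ and $b=b_1$ are linearly independent over $\QQ$.

(b$'$) The vector field $x\Phi(x,u)\partial_u$ has no point of indeterminacy on $\{0\}\times\PP^1$. Its restriction $v_0(u)\partial_u$ to this line has no zero with a positive rational eigenvalue.

After a translation in $x$, assumptions (a) and (b) imply (a$'$) and (b$'$).

\subsubsection{Monodromy and integrability.}

\begin{Theorem}\label{ThRat}
Let (\ref{rat}) satisfy (a$\,'$) and (b$\,'$), with $a$ transcendental. Let $\Gamma$ be its monodromy group along $u=0$.

(i) The equation has a Liouvillian first integral if and only if $\Gamma$ is solvable.

(ii) The form $du-\Phi\,dx$ has a rational integrating factor if and only if $\Gamma$ is abelian. In this case $\Gamma$ is analytically linearizable.
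\end{Theorem}

So the obstruction to integrability found along one solution is the only obstruction. After a blow-up, the argument applies to a single singular point of a foliation of the plane.

\begin{Corollary}\label{CorPlane}
Let $\Omega$ be a polynomial $1$-form on $\CC^2$ with isolated zeros, whose lowest homogeneous part at the origin is
$$\ell_0\cdots\ell_\nu\sum_{i=0}^\nu\lambda_i\frac{d\ell_i}{\ell_i},\qquad\sum\lambda_i=1,$$
with pairwise independent linear forms $\ell_i$. Assume that $\lambda_0$ is transcendental and that the $\lambda_i$ span a $\QQ$-vector space of dimension at least three. Assume that the line $\ell_0=0$ is invariant. At every other singular point on this line in $\PP^2$, assume that the transverse eigenvalue is nonzero and that the ratio of the eigenvalues is not a positive rational number.

Then every formal meromorphic integrating factor of $\Omega$ at the origin is a rational function. Likewise, every closed formal meromorphic form $\eta$ at the origin with $d\Omega=\Omega\wedge\eta$ is rational.
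\end{Corollary}

\subsection{Convergence for systems.}

\begin{Theorem}\label{ThSys}
Assume that the $2d$ eigenvalues of $A$ and $B$ are algebraically independent over $\QQ$. If the polynomial system (\ref{system}) is formally linearizable, then it is analytically linearizable.
\end{Theorem}

Here $A$ and $B$ need not commute, and nothing like (b) is required.

\subsubsection{Comments regarding the proofs.}

\emph{(i)} A formal integrating factor can be computed starting from either of two singular points. The first computation divides by numbers $ma+k$, and the second by numbers $mb+l$. Since the results agree, a denominator survives only if it is common to both. The Taylor coefficients are therefore essentially polynomials in the parameters with integer coefficients.

The series is then expanded in powers of $x$ instead of $u$. When the parameters are given algebraic values, each coefficient becomes a $G$-function of $u$ which solves a first order equation with an irrational exponent. The theorem of Andr\'e, Chudnovsky and Katz forces it to be rational. In this way information passes from the line $u=0$ to the line $x=0$, and the two lines together yield a rational function.

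\emph{(ii)} Arithmetic criteria for the algebraicity of formal solutions have a long history; see \cite{Andre,Bost}. The use of the maximum principle in a parameter, as in the proof of Theorem~\ref{ThSys}, is familiar in small divisor problems; see \cite{PM} and the references there. The quoted results on which the proofs depend are stated in \S\ref{quoted}.

\emph{(iii)} Assumption (a) cannot be dropped from Theorem~\ref{ThPol} (\S\ref{example}). The proof does not compute $\mathcal{E}_{n,N}$. It does not decide whether this set can be taken empty, or whether (b) can be removed. No classification is claimed for $d>1$.

\section{Proofs.}

\subsection{The equation for the integrating factor.}\label{forms}

Let $\omega=du-\Phi\,dx$. The forms $\eta$ with $d\omega=\omega\wedge\eta$ are
$$\eta=\chi\,du-(\Phi\chi+\Phi_u)\,dx$$
with $\chi$ arbitrary. Such a form is closed if and only if
\begin{equation}\label{eqchi}
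\chi_x+(\Phi\chi+\Phi_u)_u=0.
\end{equation}
The corresponding homogeneous equation
\begin{equation}\label{eqmu}
\mu_x+(\Phi\mu)_u=0
\end{equation}
says that $\mu\omega$ is closed. If $\mu\neq0$ solves (\ref{eqmu}), then $\mu_u/\mu$ solves (\ref{eqchi}).

Replacing $\omega$ by $\omega/\varpi$ replaces $\eta$ by $\eta+d\varpi/\varpi$. Hence a change of variable $u=U(x,z)$ takes solutions of (\ref{eqchi}) to solutions of the same equation for the transformed $\Phi$, by the rule
\begin{equation}\label{law}
\chi\ \longmapsto\ \chi(x,U)\,U_z+U_{zz}/U_z .
\end{equation}

Theorems \ref{ThPol} and \ref{ThRat} rest on the following statement.

\begin{Proposition}\label{core}
Under the assumptions of Theorem~\ref{ThRat}, every solution of (\ref{eqchi}) or of (\ref{eqmu}) in $\CC(x)((u))$ belongs to $\CC(x,u)$.
\end{Proposition}

It is enough to treat (\ref{eqchi}), because a nonzero solution $\mu$ of (\ref{eqmu}) is the difference of the two solutions $\mu+\mu_u/\mu$ and $\mu_u/\mu$ of (\ref{eqchi}).

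\subsection{Proof of Proposition \ref{core}.}

\subsubsection{Initial steps.}
A substitution $u=z/(1+\epsilon z)$ preserves the assumptions and the statement. We may therefore assume that $u=\infty$ is neither a zero nor a pole of the vector field $v_0\partial_u$. By (b$'$) we can then write
\begin{equation}\label{PQ}
v:=x\Phi=P/Q,\qquad\deg_uP\leq\nu,\qquad\deg_uQ\leq\nu-2,\qquad Q(0,0)=1,
\end{equation}
where $P,Q$ are polynomials, and $P(0,u)$, $Q(0,u)$ are coprime of degrees exactly $\nu$ and $\nu-2$. Put $q(x)=Q(x,0)$.

\subsubsection{The recursive system.}
Let $\chi=\sum_m\chi_m(x)u^{m-1}$ solve (\ref{eqchi}), with rational $\chi_m$. If the lowest index $m$ were negative, then $\chi_m'+mM\chi_m=0$. This equation has no nonzero rational solution, as $ma\notin\ZZ$. So $m\geq0$, and (\ref{eqchi}) says that $\chi_0=\kappa$ is a constant and that
\begin{equation}\label{rec}
\chi_m'+mM\chi_m=-m\,g_m,\qquad g_m=(m+1)\Phi_{m+1}+\sum_{l=0}^{m-1}\Phi_{m+1-l}\,\chi_l\qquad(m\geq1).
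\end{equation}

\begin{Lemma}\label{Ldeg}
Each $\chi_m$ is holomorphic at $x=0$. There are integers $c$ and $C_0\geq c\deg q$ such that $q^{cm}\chi_m$ is a polynomial of degree at most $C_0m$, for every $m$.
\end{Lemma}

\begin{proof}
By induction, $g_m$ has at most a simple pole at $0$. A pole of $\chi_m$ of order $e\geq1$ would give a pole of order $e+1$ on the left side of (\ref{rec}), since $ma\neq e$. This proves the first claim. The finite poles of $\chi_m$ are thus among the zeros of $q$.

There is $c_0$ such that the poles of $\Phi_i\,dx$ on $\PP^1$ have order at most $c_0i$. Choose an integer $c\geq2c_0$ which exceeds the moduli of all the residues of $M\,dx$. Suppose that the poles of $\chi_l$ have order at most $cl$ for $l<m$. Then those of $g_m\,dx$ have order at most $cm$. A pole of $\chi_m$ of order $e>cm$ would give a pole of order $e+1$ of $d\chi_m+m\chi_mM\,dx$, which is impossible. So all poles of $\chi_m$, including the one at infinity, have order at most $cm$. Take $C_0=c(1+\deg q)$.
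\end{proof}

Write $\chi_m=\sum_k\chi_{m,k}x^k$ and $v=\sum\varphi_{i,k}u^ix^k$, so that $\varphi_{1,0}=a$. For $m\geq1$, equation (\ref{rec}) becomes
\begin{equation}\label{rec2}
\chi_{m,k}=-\frac{m}{ma+k}\Big[(m+1)\varphi_{m+1,k}+\sum_{(l,j)\prec(m,k)}\varphi_{m+1-l,\,k-j}\,\chi_{l,j}\Big].
\end{equation}
Here $(l,j)\prec(m,k)$ means that $0\leq l\leq m$, $0\leq j\leq k$ and $(l,j)\neq(m,k)$. Iterating (\ref{rec2}) expresses $\chi_{m,k}$ as a sum over increasing chains of pairs ending at $(m,k)$. In each term, a given factor $m'/(m'a+k')$ occurs at most once.

\subsubsection{The ring of coefficients.}
Let $u_i$ be the zeros of $P(0,u)$ and let $\rho_i=v_0'(u_i)$. Choose a finitely generated subring $R\subset\CC$ which contains
\begin{itemize}
\item the coefficients of $P$ and $Q$, and the numbers $\kappa,b_i,x_i,u_i,\rho_i$;
\item the inverses of $a$, of the $x_i$, and of the $x_i-x_j$ for $i\neq j$;
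\item the inverses of the leading coefficients and of the resultant of $P(0,u)$ and $Q(0,u)$.
\end{itemize}
Then $\varphi_{i,k}\in R$, and all $\chi_{m,k}$ lie in the ring $R'$ obtained from $R$ by inverting the numbers $ma+k$ with $m\geq1$, $k\geq0$.

Let $R_0=\ZZ[a,b]$ if $a,b$ are algebraically independent, and $R_0=\ZZ[a]$ otherwise. In both cases $R_0$ is a polynomial ring. By generic smoothness, after inverting one more element we may assume that $R$ is smooth over $R_0$. This has two consequences.

First, $R$ is normal, so it is the intersection of the discrete valuation rings $R_\fP$, where $\fP$ runs over the primes of height one. Second, $R$ is flat over $R_0$, so $\fP\cap R_0$ has height at most one for each such $\fP$.

\subsubsection{Denominators.}
Call a pair $(m,k)$ of positive integers \emph{doubly resonant} if there are a prime $\fP$ of height one with $\fP\cap\ZZ=0$, and an integer $l$ with $|l|\leq C_0m$, such that
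$$ma+k\in\fP\qquad\text{and}\qquad mb+l\in\fP .$$

\begin{Lemma}\label{Lcount}
For fixed $k$, the number of $m\leq n$ such that $(m,k)$ is doubly resonant is $O(n^{2/3})$.
\end{Lemma}

\begin{proof}
Suppose that $a,b$ are algebraically independent. Then $\fP\cap\ZZ[a,b]$ is principal, and its generator divides both $ma+k$ and $mb+l$. The generator is therefore a nonzero integer, contrary to $\fP\cap\ZZ=0$. So there are no doubly resonant pairs.

Otherwise $H(a,b)=0$ for an irreducible $H\in\ZZ[X,Y]$, and $\deg H\geq2$ by (a$'$). Reduction modulo $\fP$ gives $H(-k/m,-l/m)=0$. Let $\widetilde H(X,Y,Z)$ be the homogenization of $H$. Then $(l,m)$ is an integer point of the plane curve $\widetilde H(-k,-l,m)=0$. Since $k\neq0$, this curve is irreducible over $\QQ$ and has degree $\deg H$. If it is not absolutely irreducible, it has finitely many rational points. If it is, the claim follows from the bound of Bombieri and Pila.
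\end{proof}

\begin{Lemma}\label{Lint}
Let $\Delta_{n,j}=\prod(m'a+k')^j$, the product being taken over the doubly resonant pairs with $m'\leq n$ and $k'\leq j$. Then $\Delta_{n,j}\,\chi_{m,j}\in R$ for all $m\leq n$.
\end{Lemma}

\begin{proof}
It suffices to prove membership in $\cO=R_\fP$ for each prime $\fP$ of height one.

Suppose first that $\fP$ contains a prime number $p$. Then $\fP\cap R_0=pR_0$. The element $ma+k$ is $\gcd(m,k)$ times a primitive polynomial in $a$, and this polynomial is a unit of $\cO$. Hence all the factors $m/(ma+k)$ lie in $\cO$, and so do all the $\chi_{m,k}$.

Suppose now that $\fP\cap\ZZ=0$, and that not all $\chi_m$ lie in $\cO[[x]]$. Let $m_0\geq1$ be the first index for which this fails. Let $\pi$ be a uniformizer of $\cO$. The polynomial $q^{cm_0}\chi_{m_0}$ has coefficients in the fraction field of $\cO$, and $q$ is a unit of $\cO[[x]]$. So there is a least $e\geq1$ with $\pi^eq^{cm_0}\chi_{m_0}\in\cO[x]$.

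The reduction $\bar y$ of $\pi^e\chi_{m_0}$ is a nonzero rational function over the residue field. By Lemma~\ref{Ldeg}, its order at any finite point is at most $C_0m_0$ in absolute value. Since $xg_{m_0}\in\cO[[x]]$, equation (\ref{rec}) reduces to
$$\bar y'+m_0\overline M\,\bar y=0.$$
Let $k_0\geq0$ and $l$ be the orders of $\bar y$ at $0$ and at $\bar x_1$. Taking residues at these points gives $m_0a+k_0\in\fP$ and $m_0b+l\in\fP$. As $a$ is a unit, $k_0\geq1$. Thus $(m_0,k_0)$ is doubly resonant.

For $m'\geq m_0$, the element $m'a+k'$ is a unit of $\cO$ unless $k'/m'=k_0/m_0$. In that case $k'\geq k_0$, and $m'a+k'$ is a unit times $m_0a+k_0$. Now iterate (\ref{rec2}), stopping at the coefficients with first index less than $m_0$, which lie in $\cO$. If $m<m_0$ or $j<k_0$, we find that $\chi_{m,j}\in\cO$. Otherwise each chain contains at most $j$ divisors which are not units, so $(m_0a+k_0)^j\chi_{m,j}\in\cO$. In this last case $(m_0a+k_0)^j$ divides $\Delta_{n,j}$.
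\end{proof}

\subsubsection{Specialization.}\label{spec}
Call a ring homomorphism $\tau:R\to\Qb$ \emph{admissible} if $\tau(t)\notin\RR$ for each transcendental number $t$ among $a$ and the $\rho_i$. Such a $\tau$ extends to $R'$.

\begin{Lemma}\label{Ladm}
An element of $R'$ which is annihilated by every admissible $\tau$ is zero.
\end{Lemma}

\begin{proof}
It is enough to consider a nonzero $r\in R$. The homomorphisms $R\to\CC$ form a complex manifold, in which those with values in $\Qb$ are dense. Let $T$ be the connected component containing the inclusion. A transcendental $t\in R$ is a nonconstant holomorphic function on $T$, since it takes both transcendental and algebraic values. Also $r$ is not identically zero on $T$. The conditions $\tau(t)\notin\RR$ and $\tau(r)\neq0$ therefore define a nonempty open subset of $T$.
\end{proof}

Fix an admissible $\tau$ and put $\alpha=\tau(a)$, an irrational algebraic number. Apply $\tau$ to the coefficients of $v$ and $\chi$, and write the results as
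$$v^\tau=\sum_{j\geq0}v_j(u)x^j,\qquad\chi^\tau=\sum_{j\geq0}y_j(u)x^j .$$
Until the end of \S\ref{glue}, the symbol $v_0$ refers to $v^\tau$. By the choice of $R$, the function $v^\tau$ still has the form (\ref{PQ}), with the same $\nu$. The values of $v_0'$ at the zeros of $v_0$ are the $\tau(\rho_i)$. Each of them is either nonreal or conjugate to $\rho_i$, so none is a positive rational number.

The $v_j$ are rational functions, $y_0$ has at most a simple pole at $u=0$, and the other $y_j$ are power series. Equation (\ref{eqchi}) gives
\begin{gather}
(v_0y_0+v_0')'=0,\label{y0}\\
jy_j+(v_0y_j)'=-v_j''-\sum_{i=1}^j(v_iy_{j-i})'\qquad(j\geq1).\label{yj}
\end{gather}

\begin{Lemma}\label{LG}
All the $y_j$ are rational functions.
\end{Lemma}

\begin{proof}
This is clear for $y_0$. Let $j\geq1$, and assume by induction that the right side $\gamma$ of (\ref{yj}) belongs to $\Qb(u)$. Constants below may depend on $\tau$ and $j$.

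\emph{I. The series $y_j=\sum_{m\geq1}\tau(\chi_{m,j})u^{m-1}$ is a $G$-function.} There are a number field $E$ and an integer $L\geq1$ with $\tau(R)\subset\cO_E[1/L]$. Equation (\ref{yj}) and its conjugates have a regular singular point at $u=0$. Hence all conjugates of $y_j$ converge, and it remains to bound the denominators.

At the finite places not dividing $L$, the denominators of the first $n$ coefficients are cleared by $\tau(\Delta_{n,j})$, by Lemma~\ref{Lint}. By Lemma~\ref{Lcount}, this number is a product of $O(n^{2/3})$ factors, each of height $n^{O(1)}$. These places therefore contribute a denominator of size $e^{o(n)}$.

Let $\wp$ be one of the finitely many places dividing $L$, lying over $p$ and normalized by $|p|_\wp=1/p$. For $(i,k)\neq(1,0)$ we have $|\tau(\varphi_{i,k})|_\wp\leq C^{i-1+k}$. The expansion of (\ref{rec2}) in chains gives
$$|\tau(\chi_{m,j})|_\wp\leq C^{m}\prod_{k=0}^j\ \prod_{m'=1}^m\max\big(1,|m'\alpha+k|_\wp^{-1}\big).$$
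By the product formula, $|m'\alpha+k|_\wp\geq(2m)^{-C}$. If two indices $m'$ satisfy $|m'\alpha+k|_\wp\leq\epsilon$, their difference is divisible by a power of $p$ which is at least $|\alpha|_\wp/\epsilon$. So there are at most $1+Cm\epsilon$ such indices. The logarithm of each inner product is thus at most
$$\int_{(2m)^{-C}}^1(1+Cm\epsilon)\,\frac{d\epsilon}{\epsilon}=O(m).$$
The denominators grow at most exponentially, as required.

\emph{II. It is rational.} Suppose that it is not. The homogeneous equation $jy+(v_0y)'=0$ has the irrational exponent $-1-j/\alpha$ at $u=0$. It has no nonzero power series solution, so $\gamma\neq0$.

If $y_j'=ry_j$ with $r$ rational, then $(j+v_0'+rv_0)y_j=\gamma$, and $y_j$ would be rational. Hence the homogeneous equation of least order satisfied by $y_j$ is
$$\Big(\frac{d}{du}-\frac{\gamma'}{\gamma}\Big)\big(jy+(v_0y)'\big)=0.$$
One of its exponents at $u=0$ is $-1-j/\alpha$. This contradicts the theorem of Andr\'e, Chudnovsky and Katz.
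\end{proof}

\subsubsection{From rational coefficients to a rational function.}\label{glue}

\begin{Lemma}\label{Lglue}
There is a monic $W\in\CC[[x]][u]$ of degree $2\nu-2$ such that $W\chi^\tau$ belongs to $\CC[[x]][u]$ and has degree less than $2\nu-2$.
\end{Lemma}

\begin{proof}
We omit the superscript $\tau$. Fix $u_*\in\CC$ and put $t=u-u_*$. By Lemma~\ref{LG}, we may regard $\chi$ as an element of $\CC((t))[[x]]$. Let $e\geq0$ be the order of $P(0,u)Q(0,u)$ at $u_*$. We claim that there is $F\in\CC[[x,t]]$, with $F(0,t)$ of order $e$, such that $F\chi\in\CC[[x,t]]$.

\emph{I. The case $P(0,u_*)\neq0$.} Write $\eta-dQ/Q=\xi\,du+\beta\,dx/x$, so that $\xi=\chi-Q_u/Q$. This form is closed, and the formula for $\eta$ in \S\ref{forms} gives
$$x\xi_x=\beta_u,\qquad P\xi+Q\beta=-P_u-xQ_x .$$
Expand $\xi=\sum\xi_jx^j$ and $\beta=\sum\beta_jx^j$. Then $\beta_0$ is constant, so $\xi_0$ has no pole at $u_*$. For $j\geq1$ we have $\xi_j=\beta_j'/j$, and by induction
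$$\tfrac1jP(0,u)\beta_j'+Q(0,u)\beta_j$$
has no pole at $u_*$. Since $P(0,u_*)\neq0$, neither $\beta_j$ nor $\xi_j$ has a pole there. We can take $F=Q$.

\emph{II. The case $P(0,u_*)=0$.} Here $v\in\CC[[x,t]]$, and $v_0$ has a zero of order $e\geq1$. Put $\rho=v_0'(u_*)$, which is zero if $e>1$. A substitution $t=z+x^j\psi(z)$ leaves $v_0,\ldots,v_{j-1}$ unchanged and subtracts
$$j\psi+v_0\psi'-v_0'\psi$$
from $v_j$. On $\CC[[z]]/(z^e)$ this operator is triangular, with diagonal entries $j-\rho\neq0$. Hence a formal substitution $t=z+O(x)$ makes every $v_j$ divisible by $z^e$. The substitution acts on $\CC((t))[[x]]$ by Taylor's formula, and $\chi$ transforms by (\ref{law}).

In the variable $z$, equation (\ref{y0}) shows that $y_0$ has a pole of order at most $e$. By induction on $j\geq1$, the right side of (\ref{yj}) has no pole. If $y_j$ had a pole of order $\sigma\geq1$, its leading coefficient would appear on the left side multiplied by $j-(\sigma-1)\rho$. This number is not zero, because $\rho$ is not a positive rational. So $y_j$ has no pole for $j\geq1$, and we can take $F=z(x,t)^e$.

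\emph{III. Conclusion.} By the Weierstrass preparation theorem, $F$ may be replaced by a monic polynomial of degree $e$ in $\CC[[x]][u]$. Let $W$ be the product of these polynomials over all $u_*$. It has degree $2\nu-2$, and the coefficients of $W\chi$ in powers of $x$ are rational functions without finite poles.

In the variable $z=1/u$, case I applies at $z=0$ with a denominator which is a unit, by (\ref{PQ}). So the transform $-z^{-2}\chi-2/z$ of $\chi$ lies in $\CC[[x,z]]$. This means that every $y_j$ is $O(1/u)$ at infinity, which gives the bound on the degree.
\end{proof}

\subsubsection{End of the proof.}\label{hankel}
We use Kronecker's criterion. A series $\sum_{m\geq0}\chi_mu^m$ over a field is a quotient of polynomials of degree at most $e$ if and only if the columns of the matrix
\begin{equation}\label{Hankel}
\big(\chi_{i+l}\big)_{i\geq1,\ 0\leq l\leq e}
\end{equation}
are linearly dependent, that is, if all its minors of size $e+1$ vanish.

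Take $e=2\nu-2$, which does not depend on $\tau$. Each minor of (\ref{Hankel}) is a power series in $x$ with coefficients in $R'$. By Lemma~\ref{Lglue}, these coefficients are annihilated by every admissible $\tau$. By Lemma~\ref{Ladm}, they are zero. The criterion, applied over $\CC(x)$, shows that $\chi\in\CC(x,u)$. \qed

\subsection{Proof of Theorem \ref{ThRat}.}\label{PfRat}

Let $S$ be the finite set of points $x$ such that $\Phi$ is not holomorphic at $(x,0)$. We let $\Gamma$ act on a line $x=x_*$, with $x_*\notin S$.

\subsubsection{From monodromy to integrals.}
A loop around $x=0$ gives $g_0\in\Gamma$ with multiplier $e^{2\pi ia}$, which is not a root of unity. Let $\zeta=u+\ldots$ be the formal coordinate which linearizes $g_0$. Extend it to a series $\zeta(x,u)$ which is constant along solutions. The coefficients of this series are holomorphic on the universal cover of $\CC\setminus S$.

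If $\Gamma$ is abelian, all its elements commute with $g_0$, so they are linear in $\zeta$. Put $w=\log\zeta$. Then $\mu=w_u=1/u+\ldots$ solves (\ref{eqmu}) and has single-valued coefficients.

If $\Gamma$ is solvable and not abelian, it preserves, up to constant factors, a nonzero formal vector field vanishing to order at least two (\S\ref{quoted}). Since $g_0$ does so, this field is a multiple of $\zeta^{k+1}\partial_\zeta$ for some $k\geq1$. Thus $\Gamma$ acts by affine maps on $w=\zeta^{-k}$.

In both cases $\chi=w_{uu}/w_u$ solves (\ref{eqchi}) and has single-valued coefficients. Since $M$ is Fuchsian, induction on (\ref{rec}) and variation of constants show that these coefficients have at most polynomial growth at $S$ and at infinity. Hence they are rational. In the abelian case the same argument applies to $\mu$.

By Proposition~\ref{core}, $\chi$ is rational, and so is $\mu$ in the abelian case. Then $\exp\int\eta$ is an integrating factor, and a second quadrature gives a Liouvillian first integral.

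\subsubsection{From integrals to monodromy.}
If there is a Liouvillian first integral, Singer's theorem gives a rational solution $\chi$ of (\ref{eqchi}). On the line $x=x_*$ we have $\chi=\kappa/u+O(1)$. In a coordinate which is constant along solutions, (\ref{eqchi}) says that $\chi$ is independent of $x$. So by (\ref{law}) every $g\in\Gamma$ satisfies
$$\chi(g)\,g'+g''/g'=\chi .$$
For $g=u+cu^{k+1}+\ldots$ with $c\neq0$, the coefficient of $u^{k-1}$ gives $k=-\kappa-1$. Hence $g\mapsto c$ embeds the subgroup of germs tangent to the identity into $(\CC,+)$, and $\Gamma$ is solvable.

If $\mu\neq0$ is a rational solution of (\ref{eqmu}), its lowest term $\mu_m(x)u^{m-1}$ satisfies $\mu_m'+mM\mu_m=0$. So $m=0$ and $\mu_0$ is constant. The $\Gamma$-invariant form $\mu(x_*,u)\,du$ then equals $\mu_0\,d\zeta/\zeta$ in some holomorphic coordinate $\zeta$. In this coordinate $\Gamma$ is linear. \qed

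\subsection{Proof of Corollary \ref{CorPlane}.}
Choose linear coordinates $(X,Y)$ with $\ell_0=X$, and put $X=xu$, $Y=u$. Then $\Omega=\varpi\,(du-\Phi\,dx)$ with $\varpi$ a polynomial, and $\Phi$ has the form (\ref{rat}) with
$$M\,dx=-\sum\lambda_i\,d\log\ell_i(x,1).$$
So $a=-\lambda_0$. The residues of $M$, together with $1$, span the same $\QQ$-vector space as the $\lambda_i$. This gives (a$'$), after renumbering.

The line $\{0\}\times\PP^1$ is the strict transform of the projective line $X=0$. Near any of its points, with a local coordinate $z$ on $\PP^1$, the foliation is generated by a field $xQ\,\partial_x+P\,\partial_z$ with isolated zeros. At a zero of $P(0,z)$ the eigenvalues are $Q$ and $P_z$. The hypotheses therefore give (b$'$).

Formal meromorphic functions of $(X,Y)$ become elements of $\CC(x)((u))$. Apply Proposition~\ref{core} to $\varpi$ times the integrating factor, or to the coefficient of $du$ in $\eta+d\varpi/\varpi$. This coefficient determines the whole form, by \S\ref{forms}. \qed

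\subsection{Proof of Theorem \ref{ThSys}.}

\subsubsection{Reduction to one singular point.}\label{reduce}
This paragraph does not use algebraic independence. Let $\bfu=\bfw+\sum_{m\geq2}\bfh_m(x,\bfw)$ be a formal linearization, with $\bfh_m$ homogeneous of degree $m$ in $\bfw$. For a matrix $\Lambda$, put $J_\Lambda\bfh=d_\bfw\bfh\,\Lambda\bfw-\Lambda\bfh$. Then
\begin{equation}\label{eqhm}
(x^2-1)\,\partial_x\bfh_m+(x+1)J_A\bfh_m+(x-1)J_B\bfh_m=\mathbf{R}_m,
\end{equation}
where $\mathbf{R}_m$ is the part of degree $m$ of $\bff(x,\bfw+\sum_{l<m}\bfh_l)$.

By induction, $\bfh_m$ is entire in $x$ and has polynomial growth, so it is a polynomial. On homogeneous polynomials of degree $m$, the eigenvalues of $J_{A+B}$ have modulus at most $c_1m$, for some $c_1$. Comparing the highest terms in (\ref{eqhm}) gives $\deg_x\bfh_m\leq\max(c_1m,\deg_x\mathbf{R}_m)$. With $c=\max(2c_1,\deg_x\bff)$, induction yields $\deg_x\bfh_m\leq c(m-1)$.

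A polynomial of degree $e$ which is bounded by $1$ for $|x-1|\leq\epsilon$ is bounded by $(\varrho/\epsilon)^e$ for $|x-1|\leq\varrho$, when $\varrho\geq\epsilon$. So it suffices to prove convergence near $x=1$, $\bfw=0$.

Suppose that $A$ is diagonal and that $(1,a_1,\ldots,a_d)$ satisfies the hypothesis of Siegel's theorem. Apply that theorem at $(1,0)$ to the vector field $(x-1)(\partial_x+\bfu'\cdot\partial_\bfu)$, with $\bfu'$ given by (\ref{system}). By nonresonance, the linearizing map preserves $x$ and the line $\bfu=0$. It has the form $\bfu=G(x,\mathbf{z})=G_1(x)\mathbf{z}+\ldots$ with $G_1(1)=I$. Then $G(x,G_1(x)^{-1}\bfw)$ is a convergent linearization of (\ref{system}) near $x=1$. Again by nonresonance, it coincides with the formal one.

\subsubsection{Absence of poles in the parameters.}
Now let the eigenvalues $\bfa=(a_i)$ of $A$ and $\bfb=(b_i)$ of $B$ be algebraically independent. We may take $A$ diagonal. Let $R\subset\CC$ be a finitely generated $\QQ$-algebra, smooth over $\QQ[\bfa,\bfb]$, which contains the entries of $B$ and the coefficients of $\bff$. Expanding (\ref{eqhm}) at $x=1$ shows that the coefficients of $\bfh_m$ lie in the fraction field of $R$. We claim that they lie in $R$.

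If not, there are a prime $\fP$ of height one and a first index $m$ for which $\bfh_m$ has a pole at $\fP$. As in Lemma~\ref{Lint}, its leading polar part is a nonzero polynomial solution, over the residue field, of (\ref{eqhm}) with right side zero. Let $k$ and $l$ be the orders of this solution at $x=1$ and $x=-1$. Then $-k$ is an eigenvalue of $J_A$ and $-l$ is an eigenvalue of $J_B$, modulo $\fP$. So $\fP$ contains two elements
$$k+\bfm\cdot\bfa-a_i,\qquad l+\bfm'\cdot\bfb-b_{i'},\qquad|\bfm|=|\bfm'|=m\geq2 .$$
They are coprime in $\QQ[\bfa,\bfb]$, whereas $\fP\cap\QQ[\bfa,\bfb]$ has height at most one. This proves the claim.

\subsubsection{The maximum principle.}
By smoothness, there is a holomorphic family of homomorphisms $\tau_\zeta:R\to\CC$, for small $\zeta$, such that $\tau_0$ is the inclusion and $\tau_\zeta(a_i)=a_i+\zeta$. Applying $\tau_\zeta$ gives a family of systems with formal linearizations whose coefficients are holomorphic in $\zeta$.

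Let $\boldsymbol{\lambda}=(1,a_1+\zeta,\ldots,a_d+\zeta)$, and consider the divisors $\delta=\bfn\cdot\boldsymbol{\lambda}-\lambda_i$ with $|\bfn|\geq2$. Those which do not depend on $\zeta$ have the form $k$ or $k+a_j-a_i$ with $k\geq1$, and they are bounded away from zero. Each of the others is a nonzero integer times $\zeta-\zeta_\delta$, for some $\zeta_\delta$. Therefore $|\delta|\geq\big||\zeta|-|\zeta_\delta|\big|$.

There are $O(n^d)$ divisors with $|\bfn|=n$. Hence for almost every small $\varrho$ there is $\gamma>0$ such that $|\delta|\geq\gamma|\bfn|^{-d-2}$ for all the divisors, on the whole circle $|\zeta|=\varrho$. On such a circle Siegel's theorem applies uniformly. It gives $|\tau_\zeta\bfh_m|\leq C^m$ for $|x-1|\leq\epsilon$ and $|\bfw|\leq1$. By the maximum principle the same bound holds at $\zeta=0$. In view of \S\ref{reduce}, the proof is complete. \qed

\subsection{Proof of Theorem \ref{ThPol}.}

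\subsubsection{The exceptional set.}

\begin{Lemma}\label{LE}
There is a finite set $\mathcal{E}_{n,N}\subset\Qb$ such that the conclusion of Proposition~\ref{core} holds for every equation (\ref{main}) which satisfies (a) and (b), with $\deg_xf\leq N$ and $a\notin\mathcal{E}_{n,N}$.
\end{Lemma}

\begin{proof}
Consider the affine space of parameters $\theta=(a,b,f,\kappa)$, where $\deg_uf\leq n$ and $\deg_xf\leq N$. Suppose that $\theta$ satisfies (a), and that (\ref{rec}) has rational solutions $\chi_m$ with $\chi_0=\kappa$. Since $a$ and $b$ are irrational, the $\chi_m$ have no poles at $\pm1$, so they are polynomials. Since $a+b$ is irrational, comparison of the highest terms in (\ref{rec}) gives $\deg\chi_m\leq mN$.

Let $\chi_{m,k}(\theta)$ be the Taylor coefficients at $x=1$ defined by (\ref{rec2}). They are rational functions of $\theta$ over $\QQ$, whose denominators are products of factors $m'a+k'$. So for $\theta$ satisfying (a), rational solutions exist if and only if $\chi_{m,k}(\theta)=0$ whenever $k>mN$.

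The numerators of these functions define an algebraic set over $\QQ$, which has finitely many $\QQ$-irreducible components. Let $\mathcal{E}_{n,N}$ be the set of values of $a$ on those components where $a$ takes only finitely many values. This is a finite subset of $\Qb$.

Now take an equation as in the lemma, and a solution $\chi\in\CC(x)((u))$ of (\ref{eqchi}). The corresponding $\theta$ lies on one of the components. Let $\theta^*$ be a complex point which is generic over $\QQ$ on that component. Every polynomial over $\QQ$ which vanishes at $\theta^*$ vanishes at $\theta$. Since $a\notin\mathcal{E}_{n,N}$, the number $a^*$ is transcendental.

Assumptions (a) and (b) say that certain polynomials over $\QQ$ do not vanish. For (b), these are the coefficient of $u^n$ in $v_0$ and the resultants of $v_0$ and $v_0'-\rho$, for positive rational $\rho$. So $\theta^*$ satisfies (a) and (b).

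By Proposition~\ref{core}, the solution $\chi^*$ belonging to $\theta^*$ is rational. For some $e$, all minors of size $e+1$ of (\ref{Hankel}) therefore vanish at $\theta^*$. Their Taylor coefficients at $x=1$ are polynomials over $\QQ$ in the $\chi_{m,k}$, so they also vanish at $\theta$. By Kronecker's criterion, $\chi$ is rational. The statement for (\ref{eqmu}) follows as in \S\ref{forms}.
\end{proof}

In \S\ref{PfRat}, the transcendence of $a$ was used only through Proposition~\ref{core}. So the conclusions of Theorem~\ref{ThRat} hold under the hypotheses of Lemma~\ref{LE}. This proves the assertion about Liouvillian first integrals.

\subsubsection{Proof that (i) implies (iii).}
A formal linearization on $D$ makes $\Gamma$ formally linear, hence abelian. So there is a rational integrating factor $\mu=1/u+\ldots$. Being the difference of two solutions of (\ref{eqchi}), it has polynomial coefficients in powers of $u$. Its reciprocal
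$$V=u+\sum_{m\geq2}V_m(x)u^m$$
is thus a rational function with polynomial coefficients $V_m$. By (\ref{eqmu}),
\begin{equation}\label{eqV}
V_x+\Phi V_u-\Phi_uV=0,
\end{equation}
where $\Phi$ is the right side of (\ref{main}).

We first show that $V$ is a polynomial of degree $n$ in $u$. Write
$$(x-1)\Phi=\sum_jv_j(u)(x-1)^j,\qquad V=\sum_jY_j(u)(x-1)^j .$$
The $v_j$ are polynomials of degree at most $n$, and the $Y_j$ are rational. Equation (\ref{eqV}) gives $Y_0=v_0/a$ and
$$jY_j+v_0Y_j'-v_0'Y_j=\sum_{i=1}^j\big(v_i'Y_{j-i}-v_iY_{j-i}'\big)\qquad(j\geq1).$$
Assume that $Y_0,\ldots,Y_{j-1}$ are polynomials of degree at most $n$. Then the right side is a polynomial of degree at most $2n-2$. A pole of $Y_j$ of order $\sigma$ can only lie at a zero $u_*$ of $v_0$, and it requires $j=(\sigma+1)v_0'(u_*)$. This is excluded by (b), so $Y_j$ is a polynomial. If its degree $\sigma$ exceeded $n$, the left side would have degree $\sigma+n-1>2n-2$. Hence $\deg Y_j\leq n$ for all $j$, and $\deg_uV=n$.

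Divide $\Phi$ by $V$ in $\CC(x)[u]$. This gives $\Phi=\lambda(x)V+\Psi$ with $\deg_u\Psi<n$ and $\Psi(x,0)=0$, and (\ref{eqV}) becomes
$$V_x+\Psi V_u-\Psi_uV=0 .$$
If $\Psi$ had degree $e\geq2$, then $\Psi V_u-\Psi_uV$ would have degree $n+e-1>n$, which is impossible. So $\Psi=\psi(x)u$ and $\lambda=M-\psi$, and
$$V_m'+(m-1)\psi V_m=0\qquad(m\geq2).$$

Let $k$ be the greatest common divisor of the numbers $m-1$ with $m\geq2$ and $V_m\neq0$. Write $k=\sum c_m(m-1)$ with integers $c_m$, and put $r=\prod V_m^{c_m}$, both over these indices. Then $r'/r=-k\psi$, and each nonzero $V_m$ is a constant times $r^{(m-1)/k}$. Since $V_n$ is a nonzero polynomial, $r$ is a polynomial. Thus $V=u\,g(ru^k)$ for a polynomial $g$ with $g(0)=1$, and $\Phi=(M-\psi)V+\psi u$ is the right side of (\ref{sep}).

\subsubsection{The remaining implications.}
For equation (\ref{sep}), the function
$$w=u\,\exp\Big(\frac1k\int_0^{r(x)u^k}\Big(\frac1{g(s)}-1\Big)\frac{ds}{s}\Big)$$
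is holomorphic for $x\in D$ and small $u$, and it satisfies $w'=Mw$. So (iii) implies (ii), and (ii) clearly implies (i).

Finally, if $a\in\mathcal{E}_{n,N}$, then $a$ is algebraic and irrational. By Liouville's inequality, $(1,a)$ satisfies the hypothesis of Siegel's theorem. Hence (i) implies (ii), by \S\ref{reduce}. \qed

\section{Appendices}

\subsection{Quoted results.}\label{quoted}

\emph{$G$-functions.} A series $\sum c_mu^m$ with algebraic coefficients is a $G$-function if it satisfies a nonzero linear differential equation over $\Qb(u)$ and if, for some $C$ and all $m$, the conjugates of $c_m$ and a common denominator of $c_0,\ldots,c_m$ are bounded by $C^{m+1}$. The theorem of Andr\'e, Chudnovsky and Katz states that the homogeneous equation of least order satisfied by a $G$-function is Fuchsian, with rational exponents at every singularity. See \cite{Andre,DGS}, and \cite[\S4.1]{FR} for this formulation.

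\emph{Integer points} \cite{BP}. An absolutely irreducible plane curve of degree $\delta\geq2$ has $O(n^{1/\delta+\epsilon})$ integer points in a square of side $n$, for every $\epsilon>0$.

\emph{Liouvillian first integrals} \cite{Singer}. If a rational $1$-form $\omega$ in two variables has a Liouvillian first integral, then there is a closed rational form $\eta$ with $d\omega=\omega\wedge\eta$.

\emph{Solvable groups of germs} \cite[\S6]{IY}. Let $\Gamma$ be a finitely generated, solvable, nonabelian group of germs of biholomorphisms of $(\CC,0)$. Its elements tangent to the identity form a nontrivial abelian normal subgroup, which lies in the flow of a formal vector field vanishing to order at least two. Consequently $\Gamma$ preserves this field up to constant factors.

\emph{Siegel's theorem} \cite{Siegel}. Let a holomorphic vector field on a polydisk vanish at the center and have a diagonal linear part there. Suppose that its eigenvalues satisfy $|\bfn\cdot\boldsymbol{\lambda}-\lambda_i|\geq\gamma|\bfn|^{-\sigma}$ for all $i$ and all $\bfn$ with nonnegative integer entries and $|\bfn|\geq2$. Then the unique formal linearization tangent to the identity converges. The majorants in the proof give a domain and a bound which depend only on $\gamma$, $\sigma$, the polydisk and a bound for the field.

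\subsection{An example with dependent exponents.}\label{example}
Let $a$ be transcendental, and consider
$$\frac{du}{dx}=\frac{2x}{x^2-1}\Big[au+(x^2-1)u^2+u^3\Big].$$
Here $b=a$ and $v_0=au+u^3$. At the zeros of $v_0$ the derivative equals $a$ or $-2a$, so (b) holds.

The equation is obtained by putting $s=x^2-1$ in
$$s\,\frac{du}{ds}=au+su^2+u^3 .$$
Since $a$ is irrational, the latter equation has a formal linearization whose coefficients are polynomials in $s$. So the former is formally linearizable.

It is not of the form (\ref{sep}). In (\ref{sep}), a nonzero term in $u^2$ forces $k=1$, and the ratio of the coefficients of $u^3$ and $u^2$ is then a polynomial. Here that ratio is $1/(x^2-1)$.

\begin{thebibliography}{99}

\bibitem{ALMP} P. B. Acosta-Hum\'anez, J. T. L\'azaro, J. J. Morales-Ruiz, C. Pantazi, \emph{Differential Galois theory and non-integrability of planar polynomial vector fields}, J. Differential Equations 264 (2018); arXiv:1707.04446.

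\bibitem{Andre} Y. Andr\'e, \emph{$G$-functions and Geometry}, Vieweg, 1989.

\bibitem{BP} E. Bombieri, J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{Bost} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001), 161--221.

\bibitem{CLS} C. Camacho, A. Lins Neto, P. Sad, \emph{Foliations with algebraic limit sets}, Ann. of Math. 136 (1992), 429--446.

\bibitem{CSc} C. Camacho, B. Sc\'ardua, \emph{Holomorphic foliations with Liouvillian first integrals}, Ergodic Theory Dynam. Systems 21 (2001), 717--756.

\bibitem{CS} D. Cerveau, P. Sad, \emph{Liouvillian integration and Bernoulli foliations}, Trans. Amer. Math. Soc. 350 (1998), 3065--3081.

\bibitem{C1} R. D. Costin, \emph{Nonlinear perturbations of Fuchsian systems: corrections and linearization, normal forms}, Nonlinearity 21 (2008); arXiv:0706.2343.

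\bibitem{C2} R. D. Costin, \emph{Analytic linearization of nonlinear perturbations of Fuchsian systems}, arXiv preprint, 2007.

\bibitem{CK} R. D. Costin, M. D. Kruskal, \emph{Nonintegrability criteria for a class of differential equations with two regular singular points}, Nonlinearity 16 (2003).

\bibitem{DGS} B. Dwork, G. Gerotto, F. J. Sullivan, \emph{An Introduction to $G$-Functions}, Princeton University Press, 1994.

\bibitem{FR} S. Fischler, T. Rivoal, \emph{On the values of $G$-functions}, Comment. Math. Helv. 89 (2014), 313--341; arXiv:1103.6022.

\bibitem{IY} Yu. Ilyashenko, S. Yakovenko, \emph{Lectures on Analytic Differential Equations}, American Mathematical Society, 2008.

\bibitem{MRS} J. J. Morales-Ruiz, J.-P. Ramis, C. Sim\'o, \emph{Integrability of Hamiltonian systems and differential Galois groups of higher variational equations}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 845--884.

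\bibitem{PM} R. P\'erez-Marco, \emph{Total convergence or general divergence in small divisors}, Comm. Math. Phys. 223 (2001), 451--464.

\bibitem{Siegel} C. L. Siegel, \emph{\"Uber die Normalform analytischer Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung}, Nachr. Akad. Wiss. G\"ottingen (1952), 21--30.

\bibitem{Singer} M. F. Singer, \emph{Liouvillian first integrals of differential equations}, Trans. Amer. Math. Soc. 333 (1992), 673--688.

\end{thebibliography}

\end{document}
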